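\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\acy}{\operatorname{A}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\col}{\colon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Si}{\Sigma}
\newcommand{\one}{\mathds 1}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfX}{\mathsf X}
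\newcommand{\sfY}{\mathsf Y}
\newcommand{\sfZ}{\mathsf Z}

\title[Bousfield classes and the octahedral axiom]
{Bousfield classes of a well generated category and the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Iyengar and Krause proved that an $\alpha$-well generated tensor
  triangulated category $\sfT$ has at most $2^{2^{|\sfT^\alpha|}}$
  Bousfield classes. A short proof is given which takes place entirely
  inside $\sfT$. It uses the octahedral axiom and the basic properties
  of $\alpha$-compact objects, and needs no functor categories,
  filtered colimits, or models.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(\sfT,\otimes,\one)$ be a tensor triangulated category with
set-indexed coproducts. The \emph{Bousfield class} of an object $X$
consists of the objects $Y$ with $X\otimes Y=0$; the notion goes back
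to \cite{Bousfield:1979}. Since $X$ ranges over a proper class, it is
not clear that there is only a set of these. Ohkawa \cite{Ohkawa:1989}
discovered that this is so for spectra. The subject of this paper is
the following generalization, due to Iyengar and Krause
\cite[Theorem~3.1]{Iyengar/Krause:2013} and proved below as
Theorem~\ref{th:bousfield}. Here $|\sfT^\alpha|$ is the number of
morphisms in a skeleton of the category of $\alpha$-compact objects.

\smallskip

\noindent\emph{If $\sfT$ is $\alpha$-well generated, then its Bousfield
  classes make up a set with at most $2^{2^{|\sfT^\alpha|}}$ elements.}

\smallskip

Dwyer and Palmieri \cite{Dwyer/Palmieri:2001} gave a short proof of
Ohkawa's theorem by counting annihilators of homology classes of finite
spectra. It depends on the fact that the homology of a spectrum is a
filtered colimit of homologies of finite spectra, and each extension of
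the theorem has had to find a substitute for this fact. Stevenson
\cite{Stevenson} treats compactly generated categories by passing to
modules over the compact objects. Casacuberta, Guti\'errez, and
Rosick\'y \cite{CGR:2014} assume a combinatorial model and take the
colimits there; see also \cite{Casacuberta/Rosicky}. Neither argument
covers all well generated categories.

The proof in \cite{Iyengar/Krause:2013}, the only earlier one we know
in full generality, passes to the abelian category of functors on
$\sfT^\alpha$ that turn $\alpha$-coproducts into products. Its main
input is Krause's theorem that this category receives the universal
coproduct preserving cohomological functor into an abelian category
with exact $\alpha$-filtered colimits
\cite[Proposition~6.10.1]{Krause:2010}. Bousfield classes are then
counted by counting localizing subcategories of the abelian category.

We replace all of this by one factorization property,
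Proposition~\ref{pr:factor}:

\smallskip

\noindent\emph{If $F\col\sfT\to\sfT$ is exact and preserves coproducts,
  then each morphism from an $\alpha$-compact object to $FZ$ factors
  through $FA\to FZ$ for some morphism $A\to Z$ with $A$
  $\alpha$-compact.}

\smallskip

This can be deduced from Krause's theorem. The point of
Section~\ref{se:localizing} is that it has a direct proof of a few
paragraphs. In Section~\ref{se:bousfield} the theorem follows by
applying the property twice, to an object and to a fibre. The second
application takes the place of the relations in the colimit formula, so
that formula is never needed. Section~\ref{se:cohomological}, on which
nothing else depends, shows that the same method yields the companion
result \cite[Theorem~2.3]{Iyengar/Krause:2013} about kernels of
cohomological functors.

Two ideas are borrowed. Counting annihilators is the method of
\cite{Ohkawa:1989,Dwyer/Palmieri:2001}, and the annihilators used here
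correspond to the subobjects of representable functors that are counted
in \cite{Iyengar/Krause:2013}. Carrying an extra small object through an
induction over a localizing subcategory, as in Lemma~\ref{le:induction},
is a device from Neeman's factorization lemmas; see
\cite[Lemma~2.3]{Neeman:1992} and \cite[\S4.3]{Neeman:2001}.

\section{Localizing subcategories}
\label{se:localizing}

In this section we establish an induction principle for well generated
categories and deduce the factorization property from it. Coproducts are
always set-indexed, classes of objects are closed under isomorphisms,
and a \emph{localizing} subcategory is a full triangulated subcategory
closed under coproducts.

\subsection*{Well generated triangulated categories}
Fix a regular cardinal $\alpha$ and an $\alpha$-well generated
triangulated category $\sfT$, and write $\sfT^\alpha$ for the full
subcategory of $\alpha$-compact objects. Only the following properties
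will be used.
\begin{enumerate}
\item[(W1)] $\sfT^\alpha$ is an essentially small triangulated
  subcategory, closed under coproducts of fewer than $\alpha$ objects.
\item[(W2)] Each morphism $A\to\coprod_iY_i$ with $A\in\sfT^\alpha$ is a
  composite
  \[
  A\xra{\ f\ }\coprod_iA_i\xra{\coprod_i g_i}\coprod_iY_i
  \]
  where the $A_i$ are in $\sfT^\alpha$ and fewer than $\alpha$ of them
  are non-zero. In particular, $\coprod_iA_i$ is in $\sfT^\alpha$.
\item[(W3)] The only localizing subcategory containing $\sfT^\alpha$ is
  $\sfT$. In particular, an object is zero if it receives no non-zero
  morphism from an object of $\sfT^\alpha$.
\end{enumerate}
Property (W2) is the defining property of $\alpha$-compact objects, and
(W3) says that they generate. See \cite{Krause:2001} for the equivalence
of the various definitions, and \cite[Lemma~4.2.5, Theorem~8.3.3, and
Proposition~8.4.2]{Neeman:2001} for (W1) and (W3). When
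$\alpha=\aleph_0$, these are the familiar properties of the compact
objects in a compactly generated category.

\subsection*{Extensions}
For classes of objects $\sfX$ and $\sfY$, let $\sfX*\sfY$ be the class
of objects $Z$ that fit into an exact triangle $X\to Z\to Y\to\Si X$
with $X\in\sfX$ and $Y\in\sfY$. In this notation a single object stands
for its isomorphism class. The \emph{fibre} of a morphism $f\col U\to V$
is defined by an exact triangle $\fib f\to U\xra{f}V\to\Si\fib f$. The
octahedral axiom gives
\begin{equation}
\label{eq:octa}
\fib(gf)\in(\fib f)*(\fib g)
\end{equation}
for composable morphisms $f$ and $g$. It also shows that
$(\sfX*\sfY)*\sfZ=\sfX*(\sfY*\sfZ)$; see \cite[Lemme~1.3.10]{BBD:1982}.

The objects $Z$ having the factorization property are not obviously
closed under extensions, so (W3) does not apply to them directly. The
next lemma reduces the problem to extensions whose third term is
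$\alpha$-compact.

\begin{lemma}
\label{le:induction}
Let $\sfE$ be a class of objects of $\sfT$ such that
\begin{enumerate}
\item $\sfE$ contains $\sfT^\alpha$ and is closed under $\Si^{\pm1}$ and
  coproducts;
\item $Y*\sfT^\alpha\subseteq\sfE$ implies $Y*\sfE\subseteq\sfE$, for
  each object $Y$ of $\sfT$.
\end{enumerate}
Then $\sfE$ contains every object of $\sfT$.
\end{lemma}

\begin{proof}
Set $\sfL=\{Y\in\sfT\mid Y*\sfE\subseteq\sfE\}$. This class is closed
under $\Si^{\pm1}$, and also under extensions because $*$ is
associative. It contains $\sfT^\alpha$ by (2), since
$\sfT^\alpha*\sfT^\alpha\subseteq\sfT^\alpha$. Moreover
$\sfL\subseteq\sfE$, since $0\in\sfE$. By (W3), it remains to show that
$\sfL$ is closed under coproducts.

Let $Y_i$ be objects in $\sfL$. By (2), it suffices to check that each
$Z$ in $(\coprod_iY_i)*\sfT^\alpha$ lies in $\sfE$. Such a $Z$ is the
fibre of a morphism $A\to\coprod_i\Si Y_i$ with $A\in\sfT^\alpha$. Write
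this morphism as $(\coprod_ig_i)f$ with $g_i\col A_i\to\Si Y_i$, as in
(W2). Then $\fib f\in\sfT^\alpha\subseteq\sfL$, and
$\fib g_i\in Y_i*A_i\subseteq\sfE$ for each $i$. A coproduct of exact
triangles is exact, so \eqref{eq:octa} yields
\[
Z\in(\fib f)*\Big(\coprod_i\fib g_i\Big)\subseteq\sfL*\sfE\subseteq\sfE\,.
\qedhere
\]
\end{proof}

\subsection*{Exact functors}
Let $\sfU$ be a second $\alpha$-well generated triangulated category.
For Bousfield classes only the case $\sfU=\sfT$ is needed.

\begin{proposition}
\label{pr:factor}
Let $F\col\sfT\to\sfU$ be an exact functor that preserves coproducts,
and let $Z$ be an object of $\sfT$. Each morphism $x\col C\to FZ$ with
$C\in\sfU^\alpha$ factors through $Fa$ for some morphism $a\col A\to Z$
with $A\in\sfT^\alpha$.
\end{proposition}

\begin{proof}
Let $\sfE$ be the class of objects $Z$ for which the assertion holds. We
verify the two conditions of Lemma~\ref{le:induction}.

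(1) Clearly $\sfE$ contains $\sfT^\alpha$ and is closed under
$\Si^{\pm1}$. Given objects $Z_i$ in $\sfE$, consider a morphism
$x\col C\to F(\coprod_iZ_i)\cong\coprod_iFZ_i$. By (W2) for $\sfU$, it
factors through a coproduct of morphisms $x_j\col C_j\to FZ_j$ with
$C_j\in\sfU^\alpha$, where $j$ runs through fewer than $\alpha$ of the
indices. Each $x_j$ factors through $Fa_j$ for some $a_j\col A_j\to Z_j$
with $A_j\in\sfT^\alpha$. Thus $x$ factors through $Fa$ for the induced
morphism $a\col\coprod_jA_j\to\coprod_iZ_i$, whose source is in
$\sfT^\alpha$.

(2) Suppose $Y*\sfT^\alpha\subseteq\sfE$, and let
$Y\to Z\xra{p}Z'\to\Si Y$ be an exact triangle with $Z'\in\sfE$. Given
$x\col C\to FZ$, the composite $(Fp)x$ factors through $Fb$ for some
$b\col B\to Z'$ with $B\in\sfT^\alpha$. Form an exact triangle
$B\xra{b}Z'\xra{q}Q\to\Si B$ and set $W=\fib(qp)$. Then $F(qp)x=0$, so
$x$ lifts to a morphism $C\to FW$. By \eqref{eq:octa} we have
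$W\in Y*B\subseteq\sfE$. The lift therefore factors through $FA\to FW$
for some $A\to W$ with $A\in\sfT^\alpha$, and the composite
$A\to W\to Z$ is the required morphism.
\end{proof}

\section{Bousfield classes}
\label{se:bousfield}

In this section we describe the kernel of an exact functor in terms of
annihilators. The bound on the number of Bousfield classes is a special
case.

\subsection*{Annihilators}
Choose a skeleton $\sfS$ of $\sfT^\alpha$ and let $M$ be its set of
morphisms, so that $|M|=|\sfT^\alpha|$. The \emph{annihilator} of a
morphism $a\col A\to X$ in $\sfT$ with $A\in\sfS$ is
\[
\ann(a)=\{g\col B\to A\mid B\in\sfS\text{ and }ag=0\}\subseteq M\,.
\]
It contains the zero endomorphism of $A$, and so determines $A$. For an
object or a class of objects $\sfX$, put
\[
\Ann(\sfX)=\{\ann(a)\mid a\col A\to X\text{ with }A\in\sfS
\text{ and }X\in\sfX\}\,.
\]
This is a set of subsets of $M$. Hence $\Ann(-)$ takes at most
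$2^{2^{|\sfT^\alpha|}}$ values.

\begin{proposition}
\label{pr:kernel}
Let $F\col\sfT\to\sfU$ be an exact functor between $\alpha$-well
generated triangulated categories that preserves coproducts. Then
\[
\Ker F=\{Y\in\sfT\mid\Ann(Y)\subseteq\Ann(\Ker F)\}\,.
\]
\end{proposition}

\begin{proof}
One inclusion is trivial. Assume $\Ann(Y)\subseteq\Ann(\Ker F)$. By (W3)
it is enough to show that each $x\col C\to FY$ with $C\in\sfU^\alpha$ is
zero. Proposition~\ref{pr:factor} gives $x=(Fa)u$ for some
$a\col A\to Y$ with $A\in\sfS$ and some $u\col C\to FA$. By assumption
there is an exact triangle
\[
W\xra{\ w\ }A\xra{\ a'\ }Y'\lto\Si W
\qquad\text{with}\quad FY'=0\quad\text{and}\quad\ann(a')=\ann(a)\,.
\]
Then $Fw$ is invertible. Applying Proposition~\ref{pr:factor} to
$(Fw)^{-1}u$, we get $u=F(wb)v$ for some $b\col B\to W$ with $B\in\sfS$
and some $v\col C\to FB$. Now $wb$ lies in $\ann(a')=\ann(a)$, and
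therefore $x=F(awb)v=0$.
\end{proof}

\subsection*{Tensor triangulated categories}
By a \emph{tensor triangulated category} we mean, as in
\cite{Iyengar/Krause:2013}, a triangulated category with coproducts and
a symmetric monoidal product that is exact and preserves coproducts in
each variable. No compactness or dualizability is assumed. The Bousfield
class of an object $X$ is
\[
\acy(X)=\Ker(X\otimes-)\,.
\]

\begin{theorem}
\label{th:bousfield}
Let $\sfT$ be an $\alpha$-well generated tensor triangulated category.
Then the Bousfield classes of $\sfT$ form a set, and their number is at
most $2^{2^{|\sfT^\alpha|}}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:kernel} with $F=X\otimes-$, the class $\acy(X)$
is determined by $\Ann(\acy(X))$, which is a set of subsets of $M$.
\end{proof}

\begin{remark}
Taking $F=-\otimes Y$ in Proposition~\ref{pr:kernel}, for each $Y$ in
$\acy(X')$, one obtains
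\[
\Ann(X)\subseteq\Ann(X')\quad\implies\quad\acy(X)\supseteq\acy(X')\,.
\]
So the Bousfield class of $X$ is determined by $\Ann(X)$, an invariant
whose definition does not involve the tensor product. For spectra this
invariant is, up to Spanier--Whitehead duality, the Ohkawa class of
\cite{Dwyer/Palmieri:2001}.
\end{remark}

\section{Cohomological functors}
\label{se:cohomological}

In this section we recover \cite[Theorem~2.3]{Iyengar/Krause:2013},
where the functors take values in abelian categories. The proof runs
parallel to the one above, with sums of subobjects in place of
factorizations.

Let $\sfA$ be an abelian category with coproducts in which
$\alpha$-filtered colimits are exact. Let $H\col\sfT\to\sfA$ be a
covariant cohomological functor that preserves coproducts, and put
$\Ker H=\{Y\in\sfT\mid HY=0\}$. We call an object $Z$ \emph{covered} if
$HZ$ is the sum of the subobjects $\Img Ha$, where $a\col A\to Z$ runs
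through the morphisms with $A\in\sfS$.

\begin{lemma}
\label{le:covered}
Every object of $\sfT$ is covered.
\end{lemma}

\begin{proof}
Let $\sfE$ be the class of objects $Z$ such that $\Si^nZ$ is covered for
all integers $n$. Condition (1) of Lemma~\ref{le:induction} holds
because $H$ preserves coproducts. For condition (2), suppose
$Y*\sfT^\alpha\subseteq\sfE$ and let $Y\to Z\xra{p}Z'\to\Si Y$ be an
exact triangle with $Z'\in\sfE$. These hypotheses are invariant under
suspension, so it suffices to show that $Z$ is covered.

For each $b\col B\to Z'$ with $B\in\sfS$, form an exact triangle
$B\xra{b}Z'\xra{q}Q\to\Si B$ and set $W_b=\fib(qp)$. By \eqref{eq:octa}
we have $W_b\in Y*B\subseteq\sfE$. With $U_b=\Img Hb=\Ker Hq$, the image
of $HW_b\to HZ$ is $\Ker H(qp)=(Hp)^{-1}(U_b)$. The subobjects $U_b$
form an $\alpha$-directed family by (W1), and their sum is $HZ'$. Take
the colimit of the exact sequences
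\[
0\lto(Hp)^{-1}(U_b)\lto HZ\lto HZ'/U_b\,.
\]
The result is exact and its last term is zero. Thus $HZ$ is the sum of
the images of the $HW_b$. Since each $W_b$ is covered, so is $Z$.
\end{proof}

\begin{theorem}
\label{th:cohomological}
Let $\sfT$ be an $\alpha$-well generated triangulated category. For each
functor $H\col\sfT\to\sfA$ as above there is an equality
\[
\Ker H=\{Y\in\sfT\mid\Ann(Y)\subseteq\Ann(\Ker H)\}\,.
\]
Consequently, as $\sfA$ and $H$ vary, the classes $\Ker H$ form a set
with at most $2^{2^{|\sfT^\alpha|}}$ elements. The same is then true of
the localizing subcategories $\bigcap_{n\in\mathbb Z}\Si^n\Ker H$.
\end{theorem}

\begin{proof}
Assume $\Ann(Y)\subseteq\Ann(\Ker H)$ and fix $a\col A\to Y$ with
$A\in\sfS$. Choose an exact triangle $W\xra{w}A\xra{a'}Y'\to\Si W$ with
$HY'=0$ and $\ann(a')=\ann(a)$. Then $awb=0$ for every $b\col B\to W$
with $B\in\sfS$. Since $W$ is covered, by Lemma~\ref{le:covered}, this
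gives $H(aw)=0$. But $Hw$ is an epimorphism, so $Ha=0$. As $a$ was
arbitrary and $Y$ is covered, it follows that $HY=0$. The other
inclusion is trivial, and the bound follows because $\Ann(\Ker H)$ is a
set of subsets of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD:1982}
A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{Bousfield:1979}
A.~K. Bousfield, \emph{The Boolean algebra of spectra}, Comment. Math.
Helv. \textbf{54} (1979), 368--377.

\bibitem{CGR:2014}
C.~Casacuberta, J.~J. Guti\'errez, and J.~Rosick\'y, \emph{A
generalization of Ohkawa's theorem}, Compos. Math. \textbf{150} (2014),
893--902.

\bibitem{Casacuberta/Rosicky}
C.~Casacuberta and J.~Rosick\'y, \emph{Combinatorial homotopy
categories}, arXiv:1702.00240.

\bibitem{Dwyer/Palmieri:2001}
W.~G. Dwyer and J.~H. Palmieri, \emph{Ohkawa's theorem: there is a set
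of Bousfield classes}, Proc. Amer. Math. Soc. \textbf{129} (2001),
881--886.

\bibitem{Iyengar/Krause:2013}
S.~B. Iyengar and H.~Krause, \emph{The Bousfield lattice of a
triangulated category and stratification}, Math. Z. \textbf{273} (2013),
1215--1241.

\bibitem{Krause:2001}
H.~Krause, \emph{On Neeman's well generated triangulated categories},
Doc. Math. \textbf{6} (2001), 121--126.

\bibitem{Krause:2010}
H.~Krause, \emph{Localization theory for triangulated categories}, in:
Triangulated categories, London Math. Soc. Lecture Note Ser., vol.~375,
Cambridge Univ. Press, 2010, 161--235.

\bibitem{Neeman:1992}
A.~Neeman, \emph{The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25}
(1992), 547--566.

\bibitem{Neeman:2001}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud.,
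vol.~148, Princeton Univ. Press, 2001.

\bibitem{Ohkawa:1989}
T.~Ohkawa, \emph{The injective hull of homotopy types with respect to
generalized homology functors}, Hiroshima Math. J. \textbf{19} (1989),
631--639.

\bibitem{Stevenson}
G.~Stevenson, \emph{An extension of Dwyer's and Palmieri's proof of
Ohkawa's theorem on Bousfield classes}, unpublished note,
\url{https://www.math.uni-bielefeld.de/~gstevens/Ohkawa_thm_paper.pdf}.

\end{thebibliography}

\end{document}
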